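\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{S_1^{d-1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\tp}{{}^{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Superdiffusion in the periodic Ehrenfest model]{Superdiffusion in the periodic Ehrenfest model\\ with small polyhedral scatterers}
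\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a particle in a periodic array of small polyhedral scatterers in dimension $d\geq3$ converges to Brownian motion. The normalisation is $\sqrt{T\log T}$, and the covariance is an explicit function of the difference body of the scatterer. When the Boltzmann--Grad limit is taken first, this holds for every nonresonant polyhedron. For every lattice and almost every polyhedron it also holds in a joint limit beyond the kinetic time scale. The second result rests on a Boltzmann--Grad limit with a power-saving error and a growing number of collisions.
\end{abstract}

\maketitle

\section{Introduction}

The wind-tree model of P.~and T.~Ehrenfest \cite{EE11} is a billiard among obstacles with flat sides. It has no exponential instability, and has therefore become the test case for the question whether diffusion requires microscopic chaos \cite{DC00}. For randomly placed obstacles, Gallavotti \cite{Gal69} derived the linear Boltzmann equation at low density, and Lutsko and T\'oth \cite{LT21} obtained Brownian motion beyond the kinetic time scale. Periodic obstacles supply no randomness, and transport can be anomalous: for aligned rectangles in the plane, the displacement typically grows with exponent $2/3$ \cite{DHL14}. Lutsko and Marklof \cite{LM26} recently showed that, in dimension $d\geq3$, a periodic array of generic polyhedra has a Markovian random flight as its Boltzmann--Grad limit. Their theorem concerns bounded kinetic times and gives no rate.

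Here we determine the long-time behaviour of this random flight, and then derive Brownian motion directly from the billiard. Throughout, $d\geq3$, $\mathscr L=\Z^dM_0$ is a lattice of covolume one, and $\mathcal P$ is a bounded open convex polyhedron of volume one containing $0$. The scatterers are the sets $m+\rho\mathcal P$, $m\in\mathscr L$. If $q(t)$ is the position of a particle of unit speed, put
\[
 Q_\rho(t)=\rho^{d-1}q(\rho^{-(d-1)}t),\qquad
 W_{T,\rho}(t)=\frac{Q_\rho(tT)-Q_\rho(0)}{\sqrt{T\log T}}\quad(0\le t\le1).
\]
Let $\mathcal P^\diamond=\{\gamma\in\R^d:\gamma\cdot(p-p')\leq1\text{ for all }p,p'\in\mathcal P\}$ be the polar of the difference body. With $\omega$ the uniform probability measure on the unit sphere $\Sph$, and vectors written as rows, define
\begin{equation}\label{eq:Sigma}
 a(v)=\frac{\vol_{d-1}(\mathcal P^\diamond\cap v^\perp)}{d(d+1)\zeta(d)},\qquad
 \Sigma=\int_{\Sph}a(v)\,\tp v\,v\,d\omega(v).
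\end{equation}
Let $W$ be the centred Brownian motion with covariance matrix $\Sigma$.

We use two hypotheses on the face reflections, both stated in Section~\ref{sec:setting}. One is the \emph{$\mathscr L$-nonresonance} condition of \cite{LM26}. The other is a \emph{Diophantine} condition that does not involve the lattice. Each holds for almost every choice of face normals, and the second holds for the regular tetrahedron. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let the initial position $Q_\rho(0)$ and the initial velocity have a fixed absolutely continuous joint distribution.

{\rm (i)} If $\mathcal P$ is $\mathscr L$-nonresonant, then $W_{T,\rho}\Rightarrow W$ in $C([0,1],\R^d)$ when first $\rho\to0$ and then $T\to\infty$.

{\rm (ii)} If $\mathcal P$ is Diophantine, there is $c>0$ with the following property. For almost every $k\in\SO(d)$, the billiard with lattice $\mathscr Lk$ satisfies $W_{T,\rho}\Rightarrow W$ in every joint limit
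\[
 \rho\to0,\qquad T\to\infty,\qquad T\leq c\log\log(1/\rho).
\]
\end{theorem}

Part (ii) applies, for instance, to regular tetrahedra on the cubic lattice in almost every relative orientation. The orientation is fixed, and only the initial data are random. As far as we know, Theorem~\ref{thm:main} is the first derivation of Brownian motion from a periodic billiard with flat scatterers.

The closest earlier result is the theorem of Marklof and T\'oth \cite{MT16}, which is the analogue of (i) for spherically symmetric scatterers. For the unit ball, \eqref{eq:Sigma} reduces to their constant. In the planar Lorentz gas, where hyperbolicity is available, joint limits were obtained in \cite{BBT23}. The proof in \cite{MT16} uses rotational symmetry and exponential decay of correlations. A polyhedron has no such symmetry, a given velocity has only finitely many possible successors, and we do not know whether the collision chain has a spectral gap. We use instead an exact identity: by Kac's formula, the mean displacement per collision is linear in the velocity, and is therefore a combination of the momenta transferred to the faces. This bounds all correlations at once, with no rate of mixing.

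Part (ii) follows from an effective form of the loss of memory found in \cite{LM26}. Theorem~\ref{thm:effective} shows that the law of the first $n$ collisions is within $\rho^{\theta^n}$ of its Markovian limit, for all $n$ up to a multiple of $\log\log(1/\rho)$. A rate for a single free path among spherical scatterers was given in \cite{Li24}. In place of Ratner's theorem, which underlies \cite{LM26}, we use the fact that for $d\geq3$ a rotation can fix one velocity and move another.

The time window in (ii) is short, and we do not claim that it is optimal. The polynomial window of the random model \cite{LT21} cannot, however, be reached by coupling the collision sequence with the Markov chain. Theorem~\ref{thm:memory} shows that the two become mutually singular after a multiple of $\log(1/\rho)$ collisions. We prove nothing about the limit $T\to\infty$ at fixed $\rho$, or about $d=2$.

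Section~\ref{sec:setting} describes the billiard and its limit by one and the same rule applied to a sequence of lattices. Section~\ref{sec:long} finds the law of a long flight, and Section~\ref{sec:dirichlet} proves the correlation bound. These are combined in Section~\ref{sec:invariance} to give Theorem~\ref{thm:main}(i). Section~\ref{sec:dioph} provides Diophantine polyhedra. Section~\ref{sec:product} establishes effective product equidistribution, from which Section~\ref{sec:effective} deduces the effective collision law and Theorem~\ref{thm:main}(ii). Section~\ref{sec:memory} treats the return of memory.

\section{The dynamical setting}\label{sec:setting}

Implied constants may depend on $\mathcal P$ and $\mathscr L$. Let $F_1,\ldots,F_s$ be the relatively open facets of $\mathcal P$, let $n_\ell$ be their outward unit normals, and put $R_\ell=I-2\,\tp n_\ell n_\ell$. A word $w=\ell_1\cdots\ell_r$ is \emph{reduced} if neighbouring letters differ. We write $|w|=r$ and $R_w=R_{\ell_1}\cdots R_{\ell_r}$. The polyhedron is called
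\begin{itemize}
\item \emph{free} if $R_w\neq\pm I$,
\item \emph{$\mathscr L$-nonresonant} if $M_0R_wM_0^{-1}$ is not a real multiple of a rational matrix,
\item \emph{Diophantine} if $\|R_w\pm I\|\geq e^{-K|w|^2}$ for both signs and a fixed $K$,
\end{itemize}
in each case for all nonempty reduced words $w$. The second and third conditions each imply the first.

For $v\in\Sph$ let $\pi_v$ be the orthogonal projection onto $v^\perp$, and let $|\cdot|$ denote $(d-1)$-dimensional volume when applied to sets. The shadow $C_v=\pi_v\mathcal P$ has volume $\sigma(v)$, which is bounded above and below by positive constants. Up to a null set, $C_v$ is the disjoint union of the \emph{cells} $C_{v,\ell}=\pi_vF_\ell$ with $v\cdot n_\ell<0$, and $|C_{v,\ell}|=|F_\ell|\,|v\cdot n_\ell|$. Put
\[
 \Omega=\{(v,z):z\in C_v\},\qquad
 \bar\sigma=\int\sigma\,d\omega,\qquad
 d\nu=\bar\sigma^{-1}\,dz\,d\omega(v).
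\]

If $b=\pi_vp$ with $p\in F_\ell$ and $v\cdot n_\ell<0$, the \emph{scattering map} is
\[
 \mathcal S(v,b)=(v',\pi_{v'}p),\qquad v'=vR_\ell.
\]
The number $h_\ell=p\cdot n_\ell$ is constant on $F_\ell$, and $\pi_{v'}p=bR_\ell+2h_\ell\pi_{v'}n_\ell$. Thus $\mathcal S$ acts isometrically on each cell. The sets $\pi_{v'}F_\ell$ with $v'\cdot n_\ell>0$ tile $C_{v'}$, so $\mathcal S$ preserves the probability measure $\nu$.

For $(v,z)\in\Omega$ and $0<t\leq\infty$ define the tube
\[
 \mathfrak Z_{v,z}(t)=\{y\in\R^d:0<y\cdot v<t,\ z-\pi_vy\in C_v\}.
\]
The \emph{first point} of a discrete set $\Lambda$ is the point $y\in\Lambda\cap\mathfrak Z_{v,z}(\infty)$ with least $y\cdot v$, if there is a unique one. Its coordinates are $\xi=y\cdot v$ and $b=z-\pi_vy$.

Given $v_0\in\Sph$ and discrete sets $\Lambda_0,\Lambda_1,\ldots$, put $z_0=0$ and proceed recursively. Let $(\xi_{j+1},b_{j+1})$ be the coordinates of the first point of $\Lambda_j$ for $(v_j,z_j)$. Let $\ell_{j+1}$ be the label of the cell containing $b_{j+1}$, and put $(v_{j+1},z_{j+1})=\mathcal S(v_j,b_{j+1})$. When the first $n$ steps are defined, we call
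\[
 \varpi_n=\bigl(v_0;(\xi_j,\ell_j,b_j)_{1\le j\leq n}\bigr)
\]
the \emph{record}. Its word $\ell_1\cdots\ell_n$ is reduced, because $v_j\cdot n_{\ell_j}>0$.

A billiard orbit also has a record, formed from its flight times multiplied by $\rho^{d-1}$, the faces it hits, and the projected impact points on $\partial\mathcal P$. This record is defined for almost all initial data outside the scatterers \cite[Section~7]{LM26}. Let $D_v=D_v(\rho)\in\SL(d,\R)$ be the matrix that multiplies $v$ by $\rho^{d-1}$ and $v^\perp$ by $\rho^{-1}$.

\begin{lemma}\label{lem:exact}
Let $\rho$ be small and let $\dist(q,\mathscr L)>2\rho\diam\mathcal P$. The record of the billiard orbit with initial data $(q,v_0)$ is the record of
\[
 \Lambda_0=(\mathscr L-q)D_{v_0},\qquad \Lambda_j=\mathscr LD_{v_j}\quad(j\geq1),
\]
apart from an error $O(\rho^d)$ in each $\xi_j$. This is uniform under rotations of $\mathscr L$.
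\end{lemma}

\begin{proof}
Suppose the particle leaves $m+\rho p$ with velocity $v$, and put $z=\pi_vp$. For the first flight take $m=q$ and $p=0$. Given $m'\in\mathscr L$, put $y=(m'-m)D_v$. The line of flight meets $m'+\rho\mathcal P$ precisely when $z-\pi_vy\in C_v$. It then enters at a point $m'+\rho p'$ and a time $\tau$ satisfying
\[
 \pi_vp'=z-\pi_vy,\qquad \rho^{d-1}\tau=y\cdot v+\rho^d(p'-p)\cdot v .
\]
Distinct lattice points within $O(\rho)$ of the line have $v$-components that differ by $\gg1$. Hence, for $m'\ne m$, the entrance times have the same signs and the same order as the numbers $y\cdot v$. In the first flight, the statement about signs follows from the assumption on $q$.
\end{proof}

Let $X=\SL(d,\Z)\backslash\SL(d,\R)$ be the space of lattices of covolume one, with Haar probability measure $\mu$. Choose $x_0,x_1,\ldots\in X$ independently with law $\mu$, choose $u$ uniformly in $\R^d/x_0$, and let $v_0$ be independent of these. The \emph{limiting flight} is given by the record of
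\begin{equation}\label{eq:limit-input}
 \Lambda_0=x_0-u,\qquad \Lambda_j=x_j\quad(j\geq1).
\end{equation}
With $T_j=\xi_1+\cdots+\xi_j$, its displacement $Q(t)$ starts at $0$ and has velocity $v_j$ on $(T_j,T_{j+1})$. Up to a rotation of coordinates and the sign of $b$, this is the process of \cite{LM26}. For $\mathscr L$-nonresonant $\mathcal P$ and initial data as in Theorem~\ref{thm:main}, \cite[Corollary~2]{LM26} gives convergence of finite-dimensional distributions to this process. All paths are $1$-Lipschitz, so for every fixed $T$,
\begin{equation}\label{eq:BG}
 Q_\rho(\cdot)-Q_\rho(0)\Rightarrow Q(\cdot)\quad\text{in }C([0,T],\R^d)\quad\text{as }\rho\to0.
\end{equation}

\section{Limit law for a long flight}\label{sec:long}

We recall the mean value formulas of Siegel and Rogers \cite{Sie45,Rog55}. For a Borel set $A\subset\R^d$, the expected number of nonzero points of a random $x\in X$ in $A$ is $\vol A$, and that of primitive points is $\vol A/\zeta(d)$. Since $d\geq3$, the expected number of linearly independent pairs in $A\times A'$ is $\vol A\,\vol A'$. The same formulas hold for the dual lattice $x^*$, and the first also holds for $x_0-u$. Moreover, the probability that $x\setminus\{0\}$ misses $A$ is $O(1/\vol A)$ \cite[Theorem~2.2]{AM09}.

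Write $\Prob_{v,z}$ and $\E_{v,z}$ for the law of the first point of a random $x\in X$, and put
\[
 \Pi_v(t)=\Prob\bigl((x_0-u)\cap\mathfrak Z_{v,0}(t)=\varnothing\bigr).
\]

\begin{lemma}\label{lem:kernel}
Let $v\in\Sph$, $t\geq0$, and let $A\subset C_v$ be Borel.

{\rm (i)} We have
\[
 \int_{C_v}\Prob_{v,z}(b\in A)\,dz=|A|,\qquad
 \int_{C_v}\E_{v,z}(\xi-t)_+\,dz=\Pi_v(t).
\]
In particular, $\int_{C_v}\E_{v,z}\xi\,dz=1$.

{\rm (ii)} For all $z\in C_v$, $\Prob_{v,z}(b\in A)\geq|A|/(8\sigma(v))$.

{\rm (iii)} Uniformly in $(v,z)\in\Omega$, $\Prob_{v,z}(\xi>t)\ll1/t$.
\end{lemma}

\begin{proof}
For almost every $x$, neither $x$ nor $x^*$ has a nonzero vector orthogonal to $v$. Then $C_v$ embeds in $\R^d/x$ as a cross section of the linear flow in direction $v$, and this flow is ergodic. The map $z\mapsto b$ is the first return map and $\xi$ is the return time. Hence $z\mapsto b$ preserves Lebesgue measure, and the tower over $C_v$ fills the torus. The points $u$ that need longer than $t$ to reach $C_v$ have volume $\int(\xi-t)_+\,dz$. Averaging over $x$ gives (i).

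For (ii), let $Z=\mathfrak Z_{v,z}(t)$, and let $Z_A$ be the part of $Z$ where $z-\pi_vy\in A$. The set $Z$ is open and convex, with $0$ in its closure, so the first point is primitive. Distinct primitive vectors in $Z$ are linearly independent. If $Z$ contains exactly one primitive vector and it lies in $Z_A$, then $b\in A$. The mean value formulas therefore give
\[
 \Prob_{v,z}(b\in A)\geq\frac{t|A|}{\zeta(d)}-t^2|A|\,\sigma(v).
\]
Take $t=1/(4\sigma(v))$ and use $1/\zeta(d)>3/4$. Part (iii) is the bound of \cite{AM09} applied to the tube.
\end{proof}

Long flights take place between two lattice hyperplanes. For scatterers of fixed size this is the picture of \cite{Det12,NSV14}, and for a spherical shadow the next result is contained in \cite{MS11}; see also \cite{Str11}.

\begin{proposition}\label{prop:tail}
Uniformly for $v\in\Sph$ and $t\geq1$,
\[
 \Pi_v(t)=a(v)\,t^{-1}+O\bigl(t^{-1-1/(2d)}\bigr).
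\]
\end{proposition}

\begin{proof}
We may assume that $t$ is large. Put $r=t^{1/d}$ and $\mathcal K=C_v+(-\frac12,\frac12)v$. The body $\mathcal K$ lies between two balls about $0$ whose radii do not depend on $v$. The law of $x_0-u$ is invariant under translations, under $\SL(d,\R)$ and under $-I$. Hence $\Pi_v(t)=\int U\,d\mu$, where $U(x)$ is the proportion of $u\in\R^d/x$ for which $u+r\mathcal K$ misses $x$.

Consider the norm $\wid(\gamma)=\sup_{y,y'\in\mathcal K}\gamma\cdot(y-y')$. Its unit ball is the double cone with base $\mathcal P^\diamond\cap v^\perp$ and tips $\pm v$, which has volume $\frac2d|\mathcal P^\diamond\cap v^\perp|$. If $\gamma\in x^*$ is primitive, then $u+r\mathcal K$ misses all hyperplanes $\gamma\cdot y\in\Z$ for a proportion $(1-r\wid(\gamma))_+$ of all $u$. Define
\[
 \Theta_r(x)=\frac12\sum_{\gamma\in x^*\text{ primitive}}(1-r\wid(\gamma))_+ .
\]
Siegel's formula gives
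\[
 \int\Theta_r\,d\mu=\frac{\vol\{\wid\leq1\}}{2(d+1)\zeta(d)\,r^d}=\frac{a(v)}{r^d}.
\]
For a large constant $K$, let $\mathcal N(x)$ count the linearly independent pairs $(\gamma,\gamma')$ in $x^*$ with $\|\gamma\|\leq K/r$ and $\|\gamma'\|\leq r^{-1/2}$. Then $\int\mathcal N\,d\mu\ll r^{-3d/2}$. It thus suffices to show that
\begin{equation}\label{eq:sandwich}
 \Theta_r-\mathcal N\leq U\leq\Theta_{r'}+\mathcal N\qquad\text{with }r'=r-O(r^{1/2}).
\end{equation}

If at most one pair $\pm\gamma$ contributes to $\Theta_r$, then $\Theta_r\leq U$. If $m\geq2$ pairs contribute, then $\Theta_r\leq m(m-1)\leq\mathcal N$. This proves the lower bound.

For the upper bound, suppose that $U(x)>0$ and $\mathcal N(x)=0$. We use Mahler's inequality $\lambda_i(x)\lambda_{d+1-i}(x^*)\leq d!$ for the successive minima \cite[Chapter~VIII]{Cas59}. As $x$ misses a ball of radius $\gg r$, we have $\lambda_d(x)\gg r$. So there is a primitive $\gamma\in x^*$ with $\|\gamma\|\leq K/r$. As $\mathcal N(x)=0$, we have $\lambda_2(x^*)>r^{-1/2}$, and $x$ contains $d-1$ independent vectors $y$ of length $O(r^{1/2})$. For these the integer $\gamma\cdot y$ is $O(r^{-1/2})$, hence zero. It follows that $x$ is $O(r^{1/2})$-dense in every hyperplane $\gamma\cdot y=m$, $m\in\Z$. For a suitable $r'=r-O(r^{1/2})$, the set $u+r\mathcal K$ therefore meets $x$ whenever $u+r'\mathcal K$ meets one of these hyperplanes. This gives $U\leq\Theta_{r'}$ and proves \eqref{eq:sandwich}.
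\end{proof}

Write $\Prob_\nu$ and $\E_\nu$ when $(v,z)$ has law $\nu$, and put $m(v,z)=\E_{v,z}\xi$.

\begin{corollary}\label{cor:moments}
We have $m\in L^2(\nu)$. Uniformly for $t\geq1$ and $v\in\Sph$,
\begin{gather}
 \E_\nu(\xi-t)_+\ll t^{-1},\qquad\Prob_\nu(\xi>t)\ll t^{-2},\label{eq:tails}\\
 \int_{C_v}\E_{v,z}\min(\xi,t)^2\,dz=2a(v)\log t+O(1).\label{eq:second}
\end{gather}
\end{corollary}

\begin{proof}
The first bound in \eqref{eq:tails} follows from Lemma~\ref{lem:kernel}(i) and Proposition~\ref{prop:tail}. The second follows from the first, since $t\,\mathbf 1_{\{\xi>2t\}}\leq(\xi-t)_+$. For \eqref{eq:second}, integrate the identity
\[
 \min(\xi,t)^2=2\int_0^t(\xi-\tau)_+\,d\tau-2t(\xi-t)_+ .
\]
Finally, the function $(v,z)\mapsto\Prob_{v,z}(\xi>t)$ has supremum $O(t^{-1})$ and integral $O(t^{-2})$. Its $L^2$ norm is therefore $O(t^{-3/2})$, which is integrable at infinity. Minkowski's inequality gives $m\in L^2(\nu)$.
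\end{proof}

\section{Momentum transfer and the Dirichlet form}\label{sec:dirichlet}

The states $\eta_j=(v_j,z_j)$, $j\geq1$, of the limiting flight form a Markov chain on $\Omega$ with transition operator
\[
 \mathsf Pf(v,z)=\E_{v,z}f(\mathcal S(v,b)).
\]
By Lemma~\ref{lem:kernel}(i), the measure $\nu$ is stationary. In this section the chain starts from a state $\eta_0$ with law $\nu$, and norms and inner products refer to real $L^2(\nu)$. Put
\[
 \mathcal E(f)=\langle f,(I-\mathsf P)f\rangle=\tfrac12\E_\nu\bigl(f(\eta_1)-f(\eta_0)\bigr)^2,\qquad
 \bar f(v)=\frac1{\sigma(v)}\int_{C_v}f(v,z)\,dz.
\]

\begin{lemma}\label{lem:dirichlet}
For every $f\in L^2(\nu)$, we have $\|f-\bar f\|^2\leq16\,\mathcal E(f)$ and
\begin{equation}\label{eq:faces}
 \frac1{\bar\sigma}\sum_{\ell=1}^s|F_\ell|\int_{v\cdot n_\ell<0}
 |v\cdot n_\ell|\,\bigl(\bar f(vR_\ell)-\bar f(v)\bigr)^2\,d\omega(v)\leq32\,\mathcal E(f).
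\end{equation}
If $\mathcal P$ is free, the chain is ergodic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}(ii),
\begin{align*}
 16\,\mathcal E(f)&\geq\int_\Omega\frac1{\sigma(v)}\int_{C_v}\bigl(f(\mathcal S(v,b))-f(v,z)\bigr)^2\,db\,d\nu(v,z)\\
 &=\|f-\bar f\|^2+\|f\circ\mathcal S-\bar f\|^2 .
\end{align*}
The left side of \eqref{eq:faces} equals $\|\bar f\circ\mathcal S-\bar f\|^2$. Since $\mathcal S$ preserves $\nu$, this is at most $2\|\bar f-f\|^2+2\|f\circ\mathcal S-\bar f\|^2$. Both inequalities follow.

If $\mathsf Pf=f$, then $\mathcal E(f)=0$. So $f=\bar f$, and $\bar f$ is invariant under the closed group generated by the $R_\ell$. For free $\mathcal P$ and $i\neq j$, the product $R_iR_j$ is a rotation of infinite order in the plane spanned by $n_i$ and $n_j$. The Lie algebra of the group thus contains all the matrices $\tp n_in_j-\tp n_jn_i$. The normals of a bounded polyhedron span $\R^d$, so these matrices span $\mathfrak{so}(d)$. Hence $f$ is constant.
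\end{proof}

The next proposition takes the place of decay of correlations. Its proof first establishes the variance condition of Kipnis and Varadhan \cite{KV86}. The remaining step is the forward--backward martingale decomposition of \cite{LZ88}, in the nonreversible form used in \cite{SVY00}.

\begin{proposition}\label{prop:maximal}
Let $g\in L^2(\nu)$ and suppose that, for some $e\in\R^d$,
\[
 \int_{C_v}g(v,z)\,dz=v\cdot e\qquad\text{for almost every }v.
\]
Then, for all $n\geq1$,
\[
 \E_\nu\max_{i\leq n}\Bigl(\sum_{j<i}g(\eta_j)\Bigr)^2\ll n\|g\|^2 .
\]
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|e\|\ll\|g\|$. For $f\in L^2(\nu)$,
\[
 \langle g,f\rangle=\langle g,f-\bar f\rangle+\frac1{\bar\sigma}\int(v\cdot e)\bar f(v)\,d\omega(v).
\]
Write $e$ as a linear combination of the $n_\ell$ with coefficients $O(\|e\|)$. The function $v\cdot n_\ell$ changes sign under $R_\ell$, and so
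\[
 \int(v\cdot n_\ell)\bar f(v)\,d\omega(v)
 =\int_{v\cdot n_\ell<0}|v\cdot n_\ell|\bigl(\bar f(vR_\ell)-\bar f(v)\bigr)\,d\omega(v).
\]
Lemma~\ref{lem:dirichlet} now yields
\begin{equation}\label{eq:Hminus}
 |\langle g,f\rangle|\ll\|g\|\,\mathcal E(f)^{1/2}.
\end{equation}

Let $\mathsf L=I-\frac12(\mathsf P+\mathsf P^*)$, which is nonnegative. For $\varepsilon>0$ let $\psi$ solve $(\varepsilon+\mathsf L)\psi=g$. Then $\varepsilon\|\psi\|^2+\mathcal E(\psi)=\langle g,\psi\rangle$, and \eqref{eq:Hminus} implies
\[
 \mathcal E(\psi)\ll\|g\|^2,\qquad\|\varepsilon\psi\|\ll\varepsilon^{1/2}\|g\|.
\]
Put $\Delta_j=\psi(\eta_{j+1})-\mathsf P\psi(\eta_j)$ and $\Delta_j^*=\psi(\eta_j)-\mathsf P^*\psi(\eta_{j+1})$. These are martingale differences in forward and in reversed time, respectively, and
\[
 2\sum_{j<i}\mathsf L\psi(\eta_j)=\sum_{j<i}(\Delta_j+\Delta_j^*)
 +(I-\mathsf P^*)\psi(\eta_0)-(I-\mathsf P^*)\psi(\eta_i).
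\]
Each of $\Delta_j$, $\Delta_j^*$ and $(I-\mathsf P^*)\psi(\eta_{j+1})$ is, up to sign, an orthogonal projection of $\psi(\eta_{j+1})-\psi(\eta_j)$. Each therefore has second moment at most $2\mathcal E(\psi)$. Apply Doob's inequality to the two martingales, and bound the maximum of the squared boundary terms by their sum. This proves the assertion with $\mathsf L\psi=g-\varepsilon\psi$ in place of $g$ on the left side. Now let $\varepsilon\to0$ with $n$ fixed.
\end{proof}

\section{Invariance principle for the limiting flight}\label{sec:invariance}

Put $W_T(t)=Q(tT)/\sqrt{T\log T}$ for $0\leq t\leq1$.

\begin{theorem}\label{thm:flight}
Let $\mathcal P$ be free, and let the law of $v_0$ be absolutely continuous. Then $T_n/n\to1/\bar\sigma$ almost surely, and $W_T\Rightarrow W$ in $C([0,1],\R^d)$ as $T\to\infty$.
\end{theorem}

\begin{proof}
We first treat the stationary flight, in which $\eta_0$ has law $\nu$ and $\Lambda_0=x_0$. The transitions of the chain $(\xi_j,\eta_j)$ depend only on $\eta_j$, so this chain is also ergodic. Since $\E_\nu\xi=1/\bar\sigma$, we obtain $T_n/n\to1/\bar\sigma$.

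As in \cite{MT16}, we truncate the flights. Put
\[
 r_n=\sqrt{n\log n},\qquad t_n=\sqrt n\,(\log n)^{1/4},\qquad\xi_j'=\min(\xi_j,t_n),
\]
and let $m_1(v,z)$ and $m_2(v,z)$ be the first two moments of $\min(\xi,t_n)$ under $\Prob_{v,z}$. All indices below range up to a fixed multiple of $n$. By \eqref{eq:tails}, the probability that some $\xi_j$ exceeds $t_n$ is $O(n/t_n^2)$, which tends to zero. Decompose
\[
 Q(T_i)=\mathsf M_i+\sum_{j<i}m(\eta_j)v_j+\mathsf R_i,\qquad
 \mathsf M_i=\sum_{j<i}\bigl(\xi'_{j+1}-m_1(\eta_j)\bigr)v_j .
\]
The remainder $\mathsf R_i$ is made up of the terms $(\xi_{j+1}-\xi'_{j+1})v_j$ and $-(m-m_1)(\eta_j)v_j$. By \eqref{eq:tails}, $\E_\nu\max_i\|\mathsf R_i\|\ll n/t_n=o(r_n)$.

The function $g=m(v,z)\,v\cdot e$ belongs to $L^2(\nu)$ by Corollary~\ref{cor:moments}. By Lemma~\ref{lem:kernel}(i), its integral over $C_v$ is $v\cdot e$. Proposition~\ref{prop:maximal} therefore shows that the middle sum is uniformly $O(\sqrt n)$ in probability.

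It remains to study the martingale $\mathsf M_i$. Its increments are bounded by $t_n=o(r_n)$, and its predictable covariation is
\[
 \sum_{j<i}\bigl(m_2-m_1^2\bigr)(\eta_j)\,\tp v_jv_j .
\]
The terms with $m_1^2\leq m^2$ contribute $O(n)$ in expectation. Each entry of the matrix $(m_2-\bar m_2)\,\tp vv$ has integral zero over $C_v$. Also, by \eqref{eq:tails},
\[
 \|m_2\|^2\leq\E_\nu\min(\xi,t_n)^4\ll t_n^2 .
\]
So Proposition~\ref{prop:maximal}, with $e=0$, allows us to replace $m_2$ by $\bar m_2$ at a cost $O(\sqrt n\,t_n)=o(r_n^2)$ in probability. By \eqref{eq:second}, $\bar m_2(v)/\log n$ converges uniformly to $a(v)/\sigma(v)$. The ergodic theorem now shows that the covariation at $i=\lfloor nt\rfloor$, divided by $r_n^2$, converges in probability to
\[
 t\int_\Omega\frac{a(v)}{\sigma(v)}\,\tp vv\,d\nu=\frac t{\bar\sigma}\,\Sigma .
\]

Martingales whose increments tend uniformly to zero, and whose predictable covariations converge in probability to a linear function of time, converge to the corresponding Brownian motion \cite[Theorem~7.1.4]{EK86}. Hence $Q(T_{\lfloor nt\rfloor})/r_n\Rightarrow W(t/\bar\sigma)$ on compact time intervals. Take $n=\lceil T\rceil$. The number of collisions up to time $tT$, divided by $T$, converges to $\bar\sigma t$ uniformly on $[0,1]$. With probability tending to one, the unfinished flight has length at most $t_n$. Therefore $W_T\Rightarrow W$.

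Now let the flight start as in \eqref{eq:limit-input}. Siegel's formula gives
\[
 \Prob(\xi_1\leq t,\ b_1\in A\mid v_0)\leq t|A|,
\]
so $\eta_1$ has a density $f$ with respect to $\nu$. The statement about $T_n$ follows. Let $\Phi$ be a bounded Lipschitz function on path space, and let $G_T(\eta)$ be the expectation of $\Phi(W_T)$ for the flight started from the collision state $\eta$. Deleting the first $i+1$ flights changes $W_T$ by at most $2T_{i+1}/\sqrt{T\log T}$. Thus, for every fixed $i$,
\[
 \E\,\Phi(W_T)=\int G_T\,(\mathsf P^*)^if\,d\nu+o(1).
\]
By the mean ergodic theorem, the Ces\`aro averages of $(\mathsf P^*)^if$ tend to $1$ in $L^1(\nu)$. Hence $\E\,\Phi(W_T)-\int G_T\,d\nu\to0$, and the stationary case completes the proof.
\end{proof}

Theorem~\ref{thm:main}(i) follows from \eqref{eq:BG} and Theorem~\ref{thm:flight}.

\begin{remark}
The reflection law enters only through ergodicity and the bound \eqref{eq:Hminus}. This is why $\Sigma$ depends on $\mathcal P$ only through $\mathcal P-\mathcal P$. The matrix $\Sigma$ is positive definite and commutes with the orthogonal symmetries of $\mathcal P-\mathcal P$. For the regular tetrahedron it is a scalar.
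\end{remark}

\section{Diophantine polyhedra}\label{sec:dioph}

The first part of the next proposition is a variant of a result of Kaloshin and Rodnianski \cite{KR01} on pairs of rotations. The second uses a congruence argument that goes back to \'Swierczkowski \cite{Swi59}.

\begin{proposition}\label{prop:dioph}
{\rm (i)} Almost every $(n_1,\ldots,n_s)\in(\Sph)^s$ satisfies the Diophantine condition.

{\rm (ii)} The regular tetrahedron in $\R^3$ is Diophantine.
\end{proposition}

\begin{proof}
Let the normals range, without normalisation, over the cube $[-1,1]^{ds}$. Fix a sign and a reduced word $w=\ell_1\cdots\ell_r$ with $r\geq1$. The entries of $(R_w\pm I)\prod_i\|n_{\ell_i}\|^2$ are integer polynomials of degree at most $2r$. By \cite[Lemma~4]{LM26}, the projective class of $R_w$ is not a constant function of the normals, so some entry $p$ is nonzero. The maximum of $|p|$ on the unit polydisc is at least $1$. Bernstein's inequality in each variable then shows that its maximum $M$ on the cube is at least $e^{-O(r)}$.

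By the Remez inequality of \cite{BG73}, the subset of the cube where $|p|\leq\varepsilon M$ has measure $O(\varepsilon^{1/(2r)})$. Consequently, the set where $\|R_w\pm I\|\leq e^{-Kr^2}$ has measure $O(e^{-Kr/2})$. For $K=4\log s$ this is summable over all words. Almost surely, then, only finitely many words violate the bound, and none satisfies $R_w=\pm I$. Increasing $K$ gives (i).

The normals of the tetrahedron are proportional to four vectors $u_\ell$ with entries $\pm1$ and $u_i\cdot u_j=-1$ for $i\neq j$. We have $3R_\ell=3I-2\,\tp u_\ell u_\ell\equiv\tp u_\ell u_\ell\pmod 3$. For a reduced word of length $r\geq1$, the integer matrix $3^r(R_w\pm I)$ is therefore congruent to $(-1)^{r-1}\,\tp u_{\ell_1}u_{\ell_r}$, which is nonzero modulo $3$. Hence $\|R_w\pm I\|\geq3^{-r}$.
\end{proof}

The Diophantine condition is invariant under rotations. Replacing $\mathscr L$ by $\mathscr Lk$ amounts, in rotated coordinates, to replacing $\mathcal P$ by $\mathcal Pk^{-1}$. In this sense Theorem~\ref{thm:main}(ii) covers every lattice and almost every polyhedron.

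\section{Effective product equidistribution}\label{sec:product}

Give $\SL(d,\R)$ the left-invariant Riemannian metric defined by the Hilbert--Schmidt norm, and give $X$ the quotient metric. Matrix norms are operator norms. Right multiplication by $g$ increases Lipschitz constants on $X$ by a factor of at most $\|g\|\,\|g^{-1}\|$. Put $\|f\|_{\Lip}=\|f\|_\infty+\Lip f$. There is $\delta\in(0,\frac12]$ such that
\begin{equation}\label{eq:mixing}
 \Bigl|\int f(x)f'(xg)\,d\mu(x)-\mu(f)\mu(f')\Bigr|\ll\|g\|^{-\delta}\|f\|_{\Lip}\|f'\|_{\Lip}.
\end{equation}
For smooth vectors and Sobolev norms this is the standard decay of matrix coefficients; see \cite{KM96} and \cite[Section~1.1]{BEG20}. Convolution with a bump function extends it to bounded Lipschitz functions, with a smaller $\delta$.

We call unit vectors \emph{$N$-separated} if the sine of the angle between any two of them is at least $1/N$. Let $dk$ be Haar probability measure on $\SO(d)$. The induction in the following proof is modelled on that of Bj\"orklund, Einsiedler and Gorodnik \cite{BEG20}. We need it for the compact orbit of a single lattice, and with explicit dependence on the number of factors.

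\begin{theorem}\label{thm:product}
There are $A\geq4$ and $N_0$ with the following property. Let $m\geq1$, $N\geq N_0$ and $0<\rho\leq N^{-A^m}$. If $v_1,\ldots,v_m$ are $N$-separated, and $f_j:X\to[-1,1]$ satisfy $\Lip f_j\leq N$, then
\[
 \Bigl|\int_{\SO(d)}\prod_{j=1}^mf_j(\mathscr LkD_{v_j})\,dk-\prod_{j=1}^m\mu(f_j)\Bigr|\leq\frac1N .
\]
\end{theorem}

\begin{proof}
For $m=1$ we use Margulis's thickening argument. Write $v=v_1$, $f=f_1$ and $\varepsilon=N^{-3}$. Every $g$ within distance $\varepsilon$ of the identity factors as $g=k'p$, with $k'\in\SO(d)$, $vp\in\R v$ and $\|p-I\|\ll\varepsilon$. The condition $vp\in\R v$ implies $\|D_v^{-1}pD_v-I\|\ll\varepsilon$. By the invariance of $dk$,
\[
 \int f(\mathscr LkgD_v)\,dk=\int f(\mathscr LkD_v)\,dk+O(\varepsilon N).
\]
Average over $g$ against a smooth bump function of width $\varepsilon$. The left side becomes $\int\chi(x)f(xD_v)\,d\mu(x)$, where $\chi$ is a probability density. As $\mathscr L\SO(d)$ is compact, $\|\chi\|_{\Lip}\ll\varepsilon^{-d^2}$. By \eqref{eq:mixing}, the total error is $O(N^{-2}+N^{3d^2+1}\rho^\delta)$. This is at most $1/N$ if $A$ and $N_0$ are large.

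Put $B=1+6/\delta$, and assume also that $A\geq2B+2$. Let $m\geq2$. The constants below do not depend on $m$. Since $\rho\leq(N^A)^{-A^{m-1}}$, the induction hypothesis is available with $N^A$ in place of $N$. Write $f_2=\mu(f_2)+2f$, where $|f|\leq1$ and $\mu(f)=0$. The constant term produces the main term, with an error of at most $N^{-A}$. It is therefore enough to show that the integral, which we call $\mathcal I$, is $O(N^{-2})$ when $\mu(f_2)=0$.

Choose a unit vector $e\perp v_1$ in the plane of $v_1$ and $v_2$, so that $|v_2\cdot e|\geq1/N$. Since $d\geq3$, there is a unit vector $e'$ orthogonal to this plane. Let $k_r$ be the rotation through the angle $r\rho^d$ in the plane of $e$ and $e'$, and consider the one-parameter groups
\[
 g_j(r)=D_{v_j}^{-1}k_rD_{v_j}.
\]
As $\|D_v\|\,\|D_v^{-1}\|=\rho^{-d}$, we have $\|g_j(r)\|\leq1+|r|$. The rotation $k_r$ fixes $v_1$, so $g_1(r)=k_r$. On the other hand, for $|r|\rho^d\leq1$,
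\begin{equation}\label{eq:fast}
 \|g_2(r)\|\geq|v_2g_2(r)\cdot e'|=\rho^{-d}\,|v_2\cdot e|\,|\sin(r\rho^d)|\geq\frac{|r|}{2N}.
\end{equation}

Put $L=N^B$. In $\mathcal I$, replace $k$ by $kk_r$ and average over $0\leq r\leq L$. The first factor changes by $O(NL\rho^d)=O(N^{-2})$. Bounding it by $1$ and applying the Cauchy--Schwarz inequality, we obtain
\[
 |\mathcal I|\leq O(N^{-2})+\biggl(\frac1{L^2}\int_0^L\!\!\int_0^L\!\int\prod_{j=2}^mf_j^{r,r'}(\mathscr LkD_{v_j})\,dk\,dr\,dr'\biggr)^{1/2},
\]
where $f_j^{r,r'}(x)=f_j(xg_j(r))f_j(xg_j(r'))$. These functions are bounded by $1$, and their Lipschitz constants are at most $2N(1+L)^2\leq N^A$. By the induction hypothesis, the inner integral is bounded in absolute value by $N^{-A}+|\mu(f_2^{r,r'})|$. By \eqref{eq:mixing} and \eqref{eq:fast},
\[
 |\mu(f_2^{r,r'})|\ll N^{2+\delta}|r-r'|^{-\delta}.
\]
The average of this over $r$ and $r'$ is $O(N^{2+\delta}L^{-\delta})=O(N^{-4})$. Hence $\mathcal I\ll N^{-2}$.
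\end{proof}

\section{Effective higher-order collision laws}\label{sec:effective}

A \emph{test function of $n$ collisions} is a function $\Psi$ of the record with values in $[0,1]$ that is, for each fixed word, $1$-Lipschitz in $(v_0,(\xi_j,b_j)_{j\leq n})$. Here we use the maximum of the distances in the individual variables. Let $\E_{\rho,k}\Psi$ be its expectation for the billiard with lattice $\mathscr Lk$, where $q$ is uniform modulo the lattice and $v_0$ is independent with law $\omega$. Initial points inside a scatterer contribute zero. Let $\E\Psi$ be the expectation for the limiting flight, again with $v_0$ of law $\omega$.

\begin{theorem}\label{thm:effective}
Let $\mathcal P$ be Diophantine. There are $c_0,\theta\in(0,1)$ such that the following holds for almost every $k\in\SO(d)$ and all sufficiently small $\rho$, depending on $k$. For all $1\le n\leq c_0\log\log(1/\rho)$ and all test functions $\Psi$ of $n$ collisions,
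\[
 |\E_{\rho,k}\Psi-\E\Psi|\leq\rho^{\theta^n}\leq\exp\bigl(-\sqrt{\log(1/\rho)}\bigr).
\]
\end{theorem}

We need two lemmas. The first says that records are stable under small changes of the lattices. Errors accumulate only linearly, because the faces are flat. An \emph{input} is a tuple $(v_0,u,\mathbf x)$ with $\mathbf x=(x_0,\ldots,x_{n-1})$, as in \eqref{eq:limit-input}.

\begin{lemma}\label{lem:stable}
Let $\kappa>0$ be small, $n\leq\kappa^{-1/10}$ and $H=\kappa^{-1/3}$. There is a Borel set $\mathcal G$ of inputs, of probability $1-O(n^2\kappa^{1/3})$, with the following property. For an input in $\mathcal G$, the record exists and all $\xi_j\leq H$. If each $\Lambda_j$ is replaced by $\Lambda_jg_j$, with $\dist(g_j,I)<\kappa$, then the word is unchanged and each $\xi_j$ and $b_j$ changes by $O(n\kappa^{2/3})$.
\end{lemma}

\begin{proof}
Put $\varepsilon=Kn\kappa H$ for a large constant $K$. Let $\mathcal G$ consist of the inputs for which the record exists and the following hold for $0\leq j<n$, with $v=v_j$.
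\begin{itemize}
\item[(a)] $\xi_{j+1}\leq H$.
\item[(b)] There is no nonzero $y\in\Lambda_j$ such that $|y\cdot v|\leq H+1$ and $z_j-\pi_vy$ is within $\varepsilon$ of the boundary of a cell $C_{v,\ell}$.
\item[(c)] There is no nonzero $y\in\Lambda_j\cup x_j$ such that $|y\cdot v|\leq\varepsilon$ and $\|\pi_vy\|\leq\diam\mathcal P$.
\end{itemize}
The set $\Lambda_j$ is independent of $(v_j,z_j)$. So (a) fails with probability $O(1/H)$, by Lemma~\ref{lem:kernel}(iii) for $j\geq1$ and by Proposition~\ref{prop:tail} for $j=0$. The cells are convex and of bounded diameter, so the $\varepsilon$-neighbourhoods of their boundaries have volume $O(\varepsilon)$. By Siegel's formula, (b) and (c) fail with probability $O(H\varepsilon)$. Summing over $j$ gives the stated probability.

Mark the perturbed quantities by primes. Suppose inductively that the first $j$ letters agree and that $\|z_j'-z_j\|\ll j\kappa H$. Consider the points $y\in\Lambda_j$ for which
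\[
 y\in\mathfrak Z_{v,z_j}(H+\tfrac12)\quad\text{or}\quad yg_j\in\mathfrak Z_{v,z_j'}(H+\tfrac12).
\]
They are nonzero and have length $O(H)$, so $\|yg_j-y\|\ll\kappa H$. If $K$ is large, (b) shows that $z_j-\pi_vy$ and $z_j'-\pi_v(yg_j)$ lie in the same cell. Applied to $y$, (c) shows that $y\cdot v$ and $yg_j\cdot v$ have the same sign. Applied to the difference of two such points, (c) shows that the order of their $v$-components is preserved.

Hence $g_j$ maps the first point of $\Lambda_j$ to the first point of $\Lambda_jg_j$, and $\ell'_{j+1}=\ell_{j+1}$. Moreover, $\xi'_{j+1}=\xi_{j+1}+O(\kappa H)$ and
\[
 \|z'_{j+1}-z_{j+1}\|=\|b'_{j+1}-b_{j+1}\|\leq\|z_j'-z_j\|+O(\kappa H),
\]
since $\mathcal S$ is an isometry on each cell. This completes the induction.
\end{proof}

\begin{lemma}\label{lem:partition}
For small $\kappa$ there are $\kappa^{-O(1)}$ nonzero functions $\phi_\alpha:X\to[0,1]$ such that $\Lip\phi_\alpha\leq\kappa^{-O(1)}$ and any two points of $\{\phi_\alpha>0\}$ are at distance less than $\kappa/2$. Their sum is at most $1$, and equals $1$ outside a set of measure $O(\kappa)$.
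\end{lemma}

\begin{proof}
The set $X_\kappa=\{x:\lambda_1(x)\geq\kappa\}$ has complement of measure $O(\kappa^d)$. A lattice in $X_\kappa$ has a basis of vectors of length $O(\kappa^{-(d-1)})$. Any $g\neq I$ preserving the lattice moves one of these by at least $\kappa$, so the injectivity radius on $X_\kappa$ is $\gg\kappa^d$. A maximal $\kappa/8$-separated subset $\{p_1,p_2,\ldots\}$ of $X_\kappa$ therefore has $\kappa^{-O(1)}$ elements. Put
\[
 \psi_\alpha=\min\bigl(1,(2-8\dist(\cdot,p_\alpha)/\kappa)_+\bigr),\qquad
 \phi_\alpha=\psi_\alpha\prod_{\alpha'<\alpha}(1-\psi_{\alpha'}),
\]
and discard the $\phi_\alpha$ that vanish identically. Their sum is $1-\prod_\alpha(1-\psi_\alpha)$, which equals $1$ on $X_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Let $A$ be as in Theorem~\ref{thm:product}, and take $c_0\leq1/(5\log A)$. Fix a large integer $J$ and an integer $1\le n\leq c_0\log(J+1)$. We treat all radii in $[e^{-J-1},e^{-J}]$ at once. For a constant $K_1\geq1$ to be chosen, put
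\[
 N=\exp(JA^{-2n}),\qquad\kappa=N^{-1/(K_1n)}.
\]
All these radii are at most $N^{-A^{2n}}$. For large $J$ we have $\log N\geq J^{1/2}$ and $\kappa\leq\exp(-J^{1/3})$. In particular, $e^{O(n^2)}$ is smaller than any fixed positive power of $1/\kappa$. Choose a grid of $O(1/\kappa)$ radii in the interval, such that every $\rho'$ in the interval satisfies $|\log(\rho'/\rho)|\leq\kappa/(2d)$ for some grid point $\rho$. Then
\begin{equation}\label{eq:grid}
 \dist\bigl(D_v(\rho)^{-1}D_v(\rho'),I\bigr)<\kappa/2\qquad(v\in\Sph).
\end{equation}

We first reduce the problem to finitely many averages that do not depend on $\Psi$. Divide the records with all $\xi_j\leq H$ into $\kappa^{-O(n)}$ Borel sets $\beta$, each with a single reduced word and of diameter at most $\kappa$. Let $G_\beta(v,\mathbf x)$ be the proportion of $u\in\R^d/x_0$ for which $(v,u,\mathbf x)$ lies in $\mathcal G$ and has its record in $\beta$. For $\boldsymbol\alpha=(\alpha_0,\ldots,\alpha_{n-1})$ define
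\[
 \phi_{\boldsymbol\alpha}(\mathbf x)=\prod_{j<n}\phi_{\alpha_j}(x_j),\qquad
 c_{\beta,\boldsymbol\alpha}(v)=\frac{\int G_\beta(v,\mathbf x)\phi_{\boldsymbol\alpha}(\mathbf x)\,d\mu^n(\mathbf x)}{\mu^n(\phi_{\boldsymbol\alpha})}\in[0,1].
\]
For a word $w=\ell_1\cdots\ell_n$, put $v_j=vR_{\ell_1}\cdots R_{\ell_j}$ and
\[
 \mathbf x_w(v,k,\rho)=\bigl(\mathscr LkD_{v_j}(\rho)\bigr)_{0\leq j<n}.
\]
With $w$ the word of $\beta$, set
\begin{align*}
 Y_{\beta,\boldsymbol\alpha}(k,\rho)&=\int c_{\beta,\boldsymbol\alpha}(v)\,\phi_{\boldsymbol\alpha}\bigl(\mathbf x_w(v,k,\rho)\bigr)\,d\omega(v),\\
 \overline Y_{\beta,\boldsymbol\alpha}&=\mu^n(\phi_{\boldsymbol\alpha})\int c_{\beta,\boldsymbol\alpha}\,d\omega
 =\iint G_\beta\,\phi_{\boldsymbol\alpha}\,d\mu^n\,d\omega .
\end{align*}

Let $\Psi$ be a test function. Put $\Psi_\beta=(\sup_\beta\Psi-K_2n\kappa^{2/3})_+$, where $K_2$ is a large constant. Lemmas~\ref{lem:stable} and~\ref{lem:partition} give
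\begin{equation}\label{eq:lower1}
 \sum_{\beta,\boldsymbol\alpha}\Psi_\beta\overline Y_{\beta,\boldsymbol\alpha}\geq\E\Psi-O(n^2\kappa^{1/3}).
\end{equation}
We claim that, for $\rho$ and $\rho'$ as in \eqref{eq:grid} and every $k$,
\begin{equation}\label{eq:lower2}
 \E_{\rho',k}\Psi\geq\sum_{\beta,\boldsymbol\alpha}\Psi_\beta Y_{\beta,\boldsymbol\alpha}(k,\rho)-O(\rho^d).
\end{equation}

To see this, let $\Psi^w(v,\mathbf x)$ be the average over $u\in\R^d/x_0$ of $\Psi$ times the indicator that the record exists and has word $w$. By Lemma~\ref{lem:exact},
\[
 \E_{\rho',k}\Psi=\sum_w\int\Psi^w\bigl(v,\mathbf x_w(v,k,\rho')\bigr)\,d\omega(v)+O(\rho^d).
\]
Suppose that $\phi_{\boldsymbol\alpha}$ is positive both at $\mathbf x$ and at $\mathbf x_w(v,k,\rho)$. By \eqref{eq:grid}, the components of $\mathbf x_w(v,k,\rho')$ have the form $x_jg_j$ with $\dist(g_j,I)<\kappa$. The map $u\mapsto ug_0$ carries the uniform measure on $\R^d/x_0$ to that on $\R^d/x_0g_0$. So Lemma~\ref{lem:stable} yields
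\[
 \Psi^w\bigl(v,\mathbf x_w(v,k,\rho')\bigr)\geq\sum_{\beta\text{ with word }w}\Psi_\beta\,G_\beta(v,\mathbf x).
\]
Average this over $\mathbf x$ with weight $\phi_{\boldsymbol\alpha}$, multiply by $\phi_{\boldsymbol\alpha}(\mathbf x_w(v,k,\rho))$, and sum over $\boldsymbol\alpha$. Since $\sum\phi_{\boldsymbol\alpha}\leq1$ and $\Psi^w\geq0$, we obtain \eqref{eq:lower2}.

Next we show that $Y_{\beta,\boldsymbol\alpha}$ is close to $\overline Y_{\beta,\boldsymbol\alpha}$ for most $k$. Expand $\int(Y_{\beta,\boldsymbol\alpha}-\overline Y_{\beta,\boldsymbol\alpha})^2\,dk$ as an integral over two initial velocities $v$ and $v'$. For large $K_1$ we have $\Lip\phi_\alpha\leq N$. If the $2n$ vectors $v_j,v'_j$, $0\leq j<n$, are $N$-separated, then Theorem~\ref{thm:product} with $m=n$ and $m=2n$ bounds the integrand by $3/N$. In any case the integrand is at most $1$.

To estimate the exceptional pairs, note that
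\[
 \sin\angle(e,e')\geq2^{-1/2}\min_\pm\|e\pm e'\|,\qquad
 \omega\{v:\|vM\|\leq\varepsilon\}\ll\varepsilon/\|M\|
\]
for unit vectors $e,e'$ and nonzero matrices $M$. For $i<j$ we have $v_j=v_iR_{w'}$, where $w'$ is a nonempty reduced word of length at most $n$. Each $v_i$ has law $\omega$ and is independent of the $v'_j$. By the Diophantine condition, the pairs $(v,v')$ that fail to be separated thus have measure at most $e^{O(n^2)}/N$. Therefore, for large $J$,
\[
 \int|Y_{\beta,\boldsymbol\alpha}(k,\rho)-\overline Y_{\beta,\boldsymbol\alpha}|\,dk\leq(\kappa N)^{-1/2}=\kappa^{(K_1n-1)/2}.
\]
There are $\kappa^{-O(n)}$ triples $(\beta,\boldsymbol\alpha,\rho)$ with $\rho$ in the grid, and the exponent does not depend on $K_1$. We may thus fix $K_1$ so that the sum of these integrals is at most $\kappa^2$. By Markov's inequality,
\begin{equation}\label{eq:concentration}
 \sum_{\beta,\boldsymbol\alpha,\rho}|Y_{\beta,\boldsymbol\alpha}(k,\rho)-\overline Y_{\beta,\boldsymbol\alpha}|\leq\kappa
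\end{equation}
outside a set of $k$ of measure at most $\kappa\leq\exp(-J^{1/3})$. These measures are summable over $n$ and $J$. Hence, for almost every $k$, \eqref{eq:concentration} holds for all large $J$ and all $n\leq c_0\log(J+1)$.

For such $k$ and $J$, the estimates \eqref{eq:lower1}--\eqref{eq:concentration} give $\E_{\rho',k}\Psi\geq\E\Psi-\kappa^{1/4}$. Applying this to $1-\Psi$ gives the matching upper bound. Finally,
\[
 \kappa^{1/4}=\exp\Bigl(-\frac{JA^{-2n}}{4K_1n}\Bigr)\leq(\rho')^{\theta^n},\qquad\theta=\frac1{16K_1A^2}.
\]
The second inequality of the theorem holds after decreasing $c_0$ so that $c_0\log(1/\theta)\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $k$ be as in Theorem~\ref{thm:effective}, and put $c=c_0/(3\bar\sigma)$. The displacement depends only on $v_0$ and on $q=\rho^{-(d-1)}Q_\rho(0)$ modulo $\mathscr Lk$. As $\rho\to0$, the law of this pair converges in total variation to the product of the uniform measure and the law of $v_0$. For a continuous initial density of compact support this is the convergence of Riemann sums, and the general case follows by $L^1$ approximation. By a further approximation, we may assume that $q$ is uniform and that $v_0$ is independent with a Lipschitz density $\psi$.

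Let $\Phi:C([0,1],\R^d)\to[0,1]$ be Lipschitz, and put $n=\lceil2\bar\sigma T\rceil$. For large $T$ in the stated range, $n\leq c_0\log\log(1/\rho)$. A record of $n$ collisions determines a path, which we continue with velocity $v_n$ after time $T_n$. Let $\widetilde W$ be this path, rescaled as in the definition of $W_T$, and define
\[
 \Psi=\psi(v_0)\,\Phi(\widetilde W)\,\min\bigl(1,(T_n-T)_+\bigr).
\]
For each word, $\Psi$ is bounded and has Lipschitz constant $O(n^2)$. Theorem~\ref{thm:effective}, applied to a multiple of $\Psi$, gives
\[
 \E_{\rho,k}\Psi-\E\Psi\ll n^2\exp\bigl(-\sqrt{\log(1/\rho)}\bigr)\to0 .
\]
On the event $T_n\geq T$, the path $\widetilde W$ equals $W_{T,\rho}$ for the billiard and $W_T$ for the limiting flight. For the latter, Theorem~\ref{thm:flight} gives $T_n/T\to2$ and hence $\E\Psi\to\E\,\Phi(W)$. For the billiard, the expectation of $\Phi(W_{T,\rho})$ is at least $\E_{\rho,k}\Psi$. Its lower limit is therefore at least $\E\,\Phi(W)$. The same argument for $1-\Phi$ gives the reverse inequality.
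\end{proof}

\section{The return of memory}\label{sec:memory}

The billiard has too few itineraries to follow the Markov chain for more than logarithmically many steps. In this section $q$ is uniform in the billiard domain modulo $\mathscr L$, and $v_0$ is independent with law $\omega$.

\begin{theorem}\label{thm:memory}
Let $\mathcal P$ be free. There is $K>0$ such that, for every lattice $\mathscr L$ and $n\geq K\log(1/\rho)$, the total variation distance between the laws of $\ell_1\cdots\ell_n$ for the billiard and for the limiting flight tends to $1$ as $\rho\to0$.
\end{theorem}

\begin{proof}
The distance increases with $n$, so we may take $n=\lceil K\log(1/\rho)\rceil$. We first show that, with probability tending to one, the $n$th collision of the billiard occurs before the microscopic time $L=\rho^{-d}$. Put $H=\rho^{-1/4}$. The rescaled first flight has a limit law on $\R_{>0}$ \cite[Theorem~2]{LM26}, so $\Prob(\xi_1>H)\to0$. Apply the proof of Lemma~\ref{lem:kernel}(i) to the lattices $\mathscr LD_v$. It shows that the billiard map preserves $\nu$ and has mean rescaled flight $O(1)$, and that $\eta_1$ has density $O(H)$ on the event $\xi_1\leq H$. On this event $T_n$ therefore has expectation $O(nH)=o(1/\rho)$, which proves the claim.

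Let $\mathcal F$ be the union of the closed faces of codimension two of all scatterers, and put $\varepsilon=\rho^{d+1}$. The $2\varepsilon$-neighbourhood of $\mathcal F$ has volume $O(\varepsilon^2)$ per cell. Sample the flow at the multiples of $\varepsilon$ and use the invariance of Liouville measure. This shows that the orbit comes within $\varepsilon$ of $\mathcal F$ before time $L+1$ with probability $O(L\varepsilon)=O(\rho)$. Call $(q,v_0)$ \emph{stable} if this does not happen, if $q$ is at distance more than $\varepsilon$ from the scatterers, and if the $n$th collision occurs before time $L$. The stable data have probability tending to one.

Move a stable datum along a path of length at most $\varepsilon/(2L+4)$. As long as the first $n$ collisions take place on the same faces of the same scatterers, unfolding shows that they are completed before time $L+1$, and that the orbit stays within $\varepsilon/2$ of the original one. It thus stays away from $\mathcal F$. But the itinerary can change only when the orbit meets $\mathcal F$, so it is constant along the path. The phase space modulo $\mathscr L$ has dimension $2d-1$, and $\varepsilon/L=\rho^{2d+1}$. Hence, for small $\rho$, the stable data produce a set $\mathcal W_\rho$ of at most $\rho^{-4d^2}$ words.

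For the limiting flight, put $\chi(v)=1-\max_\ell|C_{v,\ell}|/\sigma(v)$. This is positive whenever two faces are incoming, so $\bar\chi=\int\chi\,d\nu>0$. By Lemma~\ref{lem:kernel}(ii), each value of $\ell_{j+1}$, $j\geq1$, has conditional probability at most $1-\chi(v_j)/8$ given the past. By the ergodic theorem, the event
\[
 \sum_{j=1}^{n-1}\chi(v_j)\geq\tfrac12\bar\chi n
\]
has probability tending to one. The velocities are determined by $v_0$ and the word, so any given word occurs together with this event with probability at most $e^{-\bar\chi n/16}$. If $K>64d^2/\bar\chi$, the limiting flight therefore gives $\mathcal W_\rho$ a probability tending to zero.
\end{proof}

\begin{remark}
Theorem~\ref{thm:memory} concerns the whole sequence of faces. It does not prevent $W_{T,\rho}$ from remaining close to Brownian motion for much larger $T$, and we leave that question open.
\end{remark}

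\end{document}
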